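\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RRR}{\mathrm{R}}
\newcommand{\HHH}{\mathrm{H}}
\newcommand{\hhh}{\mathrm{h}}
\newcommand{\hcirc}{\mathring{\mathrm{h}}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\mmp}{\mathfrak{m}^{(p)}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A direct proof of positivity for the $p$-harmonic Mass]
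{A direct proof of the Positive Mass Theorem\\ for the $p$-harmonic Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the positive mass theorems of Agostiniani, Borghini and Mazzieri for compact three-manifolds with a positive cosmological constant. It covers every exponent $1<p<3$ and includes the rigidity statements. The key observation is that the critical values of the $p$-Green's function form a null set. The mass can therefore be written as a sum of nonnegative integrals by one integration by parts, with no regularization of the equation. This identity gives rigidity for the polarized and the total mass simultaneously, and it shows that the boundary need not be minimal in the latter case.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results.}

\subsection{The state of the art.}

For time-symmetric initial data $(M,g)$ with cosmological constant $\Lambda$, the Dominant Energy Condition is the scalar curvature bound $\RRR\geq2\Lambda$. When $\Lambda>0$, the reference geometry is the round hemisphere of radius $R_\Lambda=\sqrt{3/\Lambda}$, a slice of de Sitter space-time. Brendle, Marques and Neves~\cite{BMN} disproved Min-Oo's conjecture by raising the scalar curvature of the hemisphere while leaving the metric unchanged near the equator. Hence no quantity computed from the geometry near $\pa M$ can single out the model.

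Agostiniani, Borghini and Mazzieri~\cite{ABM} recently defined a mass that does single it out, by means of the Green's function of the $p$-Laplacian. Their work belongs to the level set approach to scalar curvature, developed in~\cite{HI,Stern,AMO,AMMO} among others. Our purpose is to give a simpler proof of their two principal theorems. Their separate results on the $1$-harmonic Mass are not considered here.

\subsection{The \texorpdfstring{$p$}{p}-harmonic Mass.}

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian three-manifold with nonempty boundary, $\Lambda>0$ and $1<p<3$. Given $x\in M\setminus\pa M$, we let $u$ be the $p$-Green's function with pole at $x$, that is, the positive solution to
\begin{equation}\label{eq:green}
\Delta_pu=-4\pi\delta_x\quad\text{in }M,\qquad\quad u=0\quad\text{on }\pa M .
\end{equation}
We recall the coefficients that enter the definition of the mass. Set
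\[
k=\frac{3-p}{p-1},\qquad\quad U(s)=\int_s^{\pi/2}\frac{d\tau}{\sin^{k+1}\tau},\qquad 0<s\leq\pi/2 .
\]
On the model, the $p$-Green's function at distance $R_\Lambda s$ from the north pole is $R_\Lambda^{-k}U(s)$. Define the variable $t\in\R$ and the function $\alpha$ by
\[
e^{-t/(p-1)}=R_\Lambda^{-k}\,U(s),\qquad\quad \alpha(t)=\frac{U(s)\sin^ks\,\cos s}{p-1}.
\]
The \emph{structural coefficients} $\mu(t)$ and $\lambda(t)$ are the solution to
\begin{equation}\label{eq:structural}
\begin{cases}
\dot\mu=(2k+1)\alpha^2-\big[(2k+1)\alpha+\frac1{p-1}\big]\mu+k\mu^2,\\[1ex]
\dot\lambda=(2k+1)\alpha-\frac1{p-1}-k\mu,
\end{cases}
\end{equation}
normalized by
\begin{equation}\label{eq:normalization}
\lim_{t\to-\infty}\mu(t)=\frac1{3-p},\qquad\quad
\lim_{t\to-\infty}e^{\lambda(t)-\frac t{3-p}}=\frac{k^{-1/k}}{8\pi(3-p)} .
\end{equation}
Their existence and uniqueness are reproved in Appendix~\ref{app:ODE}. Finally, let $a_p>b_p$ be the two numbers with sum $k/2$ and product $-(2k+1)/4$, let $c_p=(k+3)/2$, and put
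\[
J_p=\frac{\Gamma(\frac12)\,\Gamma(c_p)}{\Gamma(a_p+1)\,\Gamma(b_p+1)},\qquad\quad
K_p=\frac{\Gamma(\frac12)\,\Gamma(c_p)}{\Gamma(a_p+\frac32)\,\Gamma(b_p+\frac32)} .
\]

\begin{definition}[{\cite[Definitions 5.1 and 6.1]{ABM}}]
The \emph{Polarized $p$-harmonic Mass} with pole at $x$ is
\begin{align}
\mmp_\Lambda(M,g,x)=&\int_{-\infty}^{+\infty}e^{\lambda(t)}\Big(4\pi-\Lambda\Per\big(\{u>e^{-t/(p-1)}\}\big)\Big)\,dt\notag\\
&-\frac{R_\Lambda^{k+1}J_p}{8\pi}\int_{\pa M}|\na u|\,\HHH\,d\sigma
+\frac{R_\Lambda^{2k+1}K_p}{16\pi}\int_{\pa M}|\na u|^2\,d\sigma,\label{eq:mass}
\end{align}
where $\HHH$ is the mean curvature with respect to the outward normal. The \emph{$p$-harmonic Total Mass} $\mmp_\Lambda(M,g)$ is the infimum of~\eqref{eq:mass} over $x\in M\setminus\pa M$.
\end{definition}

We prove the following two statements.

\begin{theorem}[Positive Mass Theorem, polarized version]\label{thm:polarized}
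Suppose that $\RRR\geq2\Lambda$, that $\pa M$ is connected and that $H_2(M,\pa M;\Z)=\{0\}$. Then
\[
\mmp_\Lambda(M,g,x)\geq0
\]
for all $1<p<3$ and all interior points $x$. Equality forces $(M,g)$ to be a round hemisphere of radius $R_\Lambda$ and $x$ to be its north pole.
\end{theorem}

\begin{theorem}[Positive Mass Theorem, total version]\label{thm:total}
Under the same assumptions, $\mmp_\Lambda(M,g)\geq0$ for all $1<p<3$. Equality forces $(M,g)$ to be a round hemisphere of radius $R_\Lambda$.
\end{theorem}

Theorem~\ref{thm:polarized} is \cite[Theorem 1.3]{ABM}. Theorem~\ref{thm:total} is \cite[Theorem 1.4]{ABM} without the hypothesis that $\pa M$ is minimal. The possibility of dropping that hypothesis is announced, without proof, in \cite[Remark 6.3]{ABM}.

\subsection{An identity in place of a monotonicity formula.}

The proof in~\cite{ABM} rests on a monotonicity formula along the level sets of $u$, in which the Gauss--Bonnet Theorem is applied to almost every level. Since $u$ is only of class $C^{1,\beta}$, the classical Sard Theorem does not apply. The introductions of~\cite{AMMO,BPP} both point out that the critical values were not known to be negligible when $p\neq2$. This obstacle is bypassed in~\cite{AMMO}, to which \cite{ABM} refers, by regularizing the equation, proving approximate monotonicity formulas and passing to the limit. For $p\leq2$, an alternative based on curvature varifolds is developed in~\cite{BPP}.

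Our argument is shorter in three respects.

\begin{enumerate}
\item \emph{The obstacle is not there.} Bochner's formula gives $|\na u|^{1/2}\in W^{1,2}_{\rm loc}$ away from the pole. In dimension three, the Dirichlet energy of $|\na u|^{1/2}$ on a ball centered at a critical point controls the oscillation of $u$ on the concentric ball of half the radius. A covering then proves the Sard property (Theorem~\ref{thm:sard}). To our knowledge this observation is new.

\item \emph{No expansion at the pole is needed.} A single cut-off removes the pole and the critical set together, using only the order of growth of $u$. The result is an exact formula for the mass (Theorem~\ref{thm:identity}), with a weight that solves one linear ODE and is bounded away from zero.

\item \emph{There is only one rigidity argument.} In~\cite{ABM} the infimum over the poles is shown to be attained, through the continuous dependence of $u$ on $x$ and a blow-up analysis at $\pa M$. We need neither. Along any sequence of poles whose masses tend to zero, the mass formula produces a solution to Obata's equation.
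\end{enumerate}

Several ingredients are borrowed. The divergence identity of Lemma~\ref{lem:div} is the smooth computation of~\cite[Section 2]{ABM} in a different variable, and it descends from~\cite{Stern,AMO,AMMO}. Replacing a potential by a distance-like function is a familiar device~\cite{Colding,HMT}; see also~\cite{Manea} for a related integral identity on closed manifolds. Coefficients determined by linear ODEs appear in~\cite{MY,XYZ}, and a hypergeometric representation of the present ones is given in~\cite{ABM}. The cut-off in Proposition~\ref{pro:parts}, and the use made there of the Gauss equation, follow~\cite[Section 1.3]{AMMO}. The covering step in Theorem~\ref{thm:sard} is modeled on proofs of the Morse--Sard Theorem in Sobolev spaces such as~\cite{Figalli}. Lower bounds for weighted Hessian energies on balls where $|\na u|$ varies by a definite factor are used, for a different purpose, in~\cite{Kim}. The last step of the rigidity proof is due to Obata~\cite{Obata} and Reilly~\cite{Reilly}.

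All of these ingredients are proved below. From the theory of the $p$-Laplacian we quote only the classical facts listed in Appendix~\ref{app:pharmonic}.

\subsection{Organization of the paper.}

Section~\ref{sec:div} derives the divergence identity and integrates it over $M$. Section~\ref{sec:sard} contains the Sard property and the mass formula. Theorems~\ref{thm:polarized} and~\ref{thm:total} are proved in Section~\ref{sec:PMT}. Appendix~\ref{app:ODE} matches our weight with the coefficients in~\eqref{eq:mass}, and Appendix~\ref{app:pharmonic} states the background results.

\section{A divergence identity for \texorpdfstring{$p$}{p}-Green's functions}\label{sec:div}

If $g=R_\Lambda^2\,\bar g$, and bars denote the objects associated with $\bar g$ and cosmological constant $3$, then $u=R_\Lambda^{-k}\bar u$, $t=\bar t+(3-p)\log R_\Lambda$ and $e^{\lambda(t)}=R_\Lambda e^{\bar\lambda(\bar t)}$. Thus $\mmp_\Lambda(M,g,x)=R_\Lambda\,\mmp_3(M,\bar g,x)$, and from now on we take
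\[
\Lambda=3,\qquad R_\Lambda=1.
\]
We write $\mathfrak m(x)$ for $\mmp_3(M,g,x)$ and omit the volume element from integrals. No curvature or topological assumption is made until Section~\ref{sec:PMT}.

\subsection{A distance-like function.}

Define $s:M\to[0,\pi/2]$ and $\rho$ by
\[
u=U(s),\qquad s(x)=0,\qquad\quad \rho=|\na s|=\sin^{k+1}\!s\;|\na u| .
\]
Let $d=\dist(x,\cdot)$. By Appendix~\ref{app:pharmonic}, near the pole $u$ is comparable to $d^{-k}$ and $|\na u|\leq Cd^{-k-1}$. Since $U(s)\sim s^{-k}/k$ as $s\to0$, we get
\begin{equation}\label{eq:rough}
C^{-1}d\leq s\leq Cd,\qquad\quad \rho\leq C .
\end{equation}
In particular, $s$ is Lipschitz and $s^{-2}\in L^1(M)$. In this section constants may depend on the pole, except for those written $C_p$, which depend on $p$ alone.

As $(k+1)(p-1)=2$, we have $|\na u|^{p-2}\na u=-\rho^{p-2}\na s/\sin^2s$. For a continuous function $G$ on $[0,\pi/2]$, testing~\eqref{eq:green} with $\int_s^{\pi/2}G(\tau)\sin^2\tau\,d\tau$ gives
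\begin{equation}\label{eq:flux}
\int_MG(s)\,\rho^p=4\pi\int_0^{\pi/2}G(\tau)\sin^2\tau\,d\tau .
\end{equation}

The function $s$ is smooth on the relatively open set
\[
M^*=\{y\in M\setminus\{x\}:\rho(y)>0\},
\]
which contains $\pa M$. On $M^*$ we set $\nu=\na s/\rho$. We denote by $\hhh$, $\hcirc$, $\HHH=\divg\nu$ and $\RRR^\Sigma$ the second fundamental form, its trace-free part, the mean curvature and the scalar curvature of the level sets $\Sigma_\tau=\{s=\tau\}$. Splitting
\[
\xi=\na\log\rho=\xi^\top+\xi_\nu\,\nu
\]
into its tangential and normal parts, we have
\begin{equation}\label{eq:hess}
\na^2s=\rho\,\big(\hhh+\xi^\top\!\otimes\nu+\nu\otimes\xi^\top+\xi_\nu\,\nu\otimes\nu\big).
\end{equation}
The equation $\divg(\rho^{p-1}\nu/\sin^2s)=0$ reads
\begin{equation}\label{eq:H}
\HHH=2\rho\cot s-(p-1)\,\xi_\nu .
\end{equation}
The deviation from the model will be measured by
\[
Q=\frac{|\hcirc|^2}2+|\xi^\top|^2+\frac{(p-1)(5-p)}4\,\xi_\nu^2,
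\]
which we extend by zero outside $M^*$.

\subsection{The weight and the vector field.}

Consider the equation
\begin{equation}\label{eq:phi}
\phi''+(k+2)\cot s\;\phi'+k\,\phi=0 .
\end{equation}
In the variable $z=\sin^2s$ it is the hypergeometric equation
\[
z(1-z)\,\phi_{zz}+\Big(\frac{k+3}2-\frac{k+4}2\,z\Big)\phi_z+\frac k4\,\phi=0 .
\]
Its regular solution with $\phi(0)=1$ is therefore
\begin{equation}\label{eq:hyper}
\phi(s)={}_2F_1\big(a_p+\tfrac12,\,b_p+\tfrac12;\,c_p;\,\sin^2s\big).
\end{equation}
This function is smooth on $[0,\pi/2]$, because~\eqref{eq:phi} is nonsingular at $\pi/2$. Moreover,
\begin{equation}\label{eq:positive}
\min_{[0,\pi/2]}\phi>0 .
\end{equation}
Indeed, $W=\sin^{k+2}\!s\,(\phi'\cos s+\phi\sin s)$ satisfies $W(0)=0$ and $W'=3\phi\sin^{k+2}\!s\,\cos s$. At a first zero $s_0\in(0,\pi/2]$ of $\phi$ we would thus have $W(s_0)>0$, which contradicts $\phi'(s_0)\leq0$.

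We set $\psi=\phi\cot s-\phi'/k$, so that $|\psi|\leq C_p/s$. Equation~\eqref{eq:phi} is equivalent to the system
\begin{equation}\label{eq:system}
\phi'=k\,(\phi\cot s-\psi),\qquad\quad \psi'=(2k+1)\,\phi\cot^2s-2(k+1)\,\psi\cot s .
\end{equation}
The change of variables carried out in Appendix~\ref{app:ODE} shows that
\begin{equation}\label{eq:dictionary}
8\pi\,e^{\lambda(t)}dt=\phi(s)\,ds,\qquad \phi(\pi/2)=J_p,\qquad \psi(\pi/2)=K_p/2 .
\end{equation}

On $M^*$, consider the vector fields
\[
Y=\na\rho-(\Delta s)\,\nu=\rho\,(\xi^\top-\HHH\,\nu),\qquad\quad X=\phi(s)\,Y+\psi(s)\,\rho^2\nu .
\]
Along $\pa M$ we have $s=\pi/2$ and $\rho=|\na u|$, and $\nu$ is the outward normal. By~\eqref{eq:dictionary} and the Coarea Formula, definition~\eqref{eq:mass} becomes
\begin{equation}\label{eq:massX}
8\pi\,\mathfrak m(x)=4\pi\int_0^{\pi/2}\phi(\tau)\,d\tau-3\int_M\phi(s)\,\rho+\int_{\pa M}\langle X,\nu\rangle\,d\sigma .
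\end{equation}

\begin{lemma}\label{lem:div}
On $M^*$ it holds
\begin{equation}\label{eq:div}
\divg X=\phi(s)\,\rho\,\Big(\frac{\RRR-\RRR^\Sigma}2+Q\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Bochner's formula and~\eqref{eq:hess},
\begin{align*}
\divg Y&=\frac{|\na^2s|^2-|\na\rho|^2}{\rho}+\rho\Ric(\nu,\nu)-\HHH\,\Delta s\\
&=\rho\,\big(|\hhh|^2+|\xi^\top|^2+\Ric(\nu,\nu)-\HHH^2-\HHH\,\xi_\nu\big).
\end{align*}
We insert the Gauss equation
\begin{equation}\label{eq:gauss}
\Ric(\nu,\nu)=\frac{\RRR-\RRR^\Sigma}2+\frac{\HHH^2}4-\frac{|\hcirc|^2}2
\end{equation}
and then~\eqref{eq:H}, obtaining
\begin{align*}
\divg Y&=\rho\,\Big(\frac{\RRR-\RRR^\Sigma}2+\frac{|\hcirc|^2}2+|\xi^\top|^2-\frac{\HHH^2}4-\HHH\,\xi_\nu\Big)\\
&=\rho\,\Big(\frac{\RRR-\RRR^\Sigma}2+Q\Big)-\rho^3\cot^2s-(3-p)\,\rho^2\xi_\nu\cot s .
\end{align*}
Again by~\eqref{eq:H},
\[
\langle Y,\na s\rangle=-2\rho^3\cot s+(p-1)\rho^2\xi_\nu,\qquad
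\divg(\rho^2\nu)=2\rho^3\cot s+(3-p)\rho^2\xi_\nu .
\]
Hence the two sides of~\eqref{eq:div} differ by
\[
\rho^3\big[\psi'+2(\psi-\phi')\cot s-\phi\cot^2s\big]+(p-1)\,\rho^2\xi_\nu\big[\phi'+k(\psi-\phi\cot s)\big].
\]
Both brackets vanish by~\eqref{eq:system}.
\end{proof}

\subsection{Integration across the pole and the critical set.}

\begin{proposition}\label{pro:parts}
The functions $\rho Q$ and $\divg X$ are integrable on $M^*$, and
\begin{equation}\label{eq:parts}
\int_{\pa M}\langle X,\nu\rangle\,d\sigma=\int_{M^*}\divg X .
\end{equation}
Moreover, $\sqrt\rho\in W^{1,2}(M)$, the function $f=\cos s$ belongs to $W^{2,2}(M)$, and almost everywhere in $M$
\begin{equation}\label{eq:sobolev}
|\na\sqrt\rho\,|^2\leq C_p\,\rho\,Q,\qquad\quad |\na^2f+\rho^2f\,g|\leq C_p\,\rho\sqrt Q .
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta=\rho\sin s=|\na f|$, with $\zeta(x)=0$. By~\eqref{eq:rough}, $\zeta$ is continuous on $M$, and $M^*=\{\zeta>0\}$. On this set,
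\[
\na\log\zeta=\xi+\rho\cot s\;\nu,\qquad
X=\phi\rho\,\big(\xi^\top+(p-1)\xi_\nu\,\nu\big)+(\psi-2\phi\cot s)\,\rho^2\nu .
\]
We take the product of these two fields, and we eliminate $\RRR-\RRR^\Sigma$ from~\eqref{eq:div} by means of~\eqref{eq:gauss} and~\eqref{eq:H}. Since $\rho$, $\Ric$, $1/\phi$ and $s\psi$ are bounded, this gives
\begin{align*}
\langle X,\na\log\zeta\rangle&=\phi\rho\,\Big[|\xi^\top|^2+(p-1)\,\xi_\nu^2+O\big(s^{-1}|\xi_\nu|+s^{-2}\big)\Big],\\
\divg X&=\phi\rho\,\Big[|\hcirc|^2+|\xi^\top|^2+\frac{(p-1)(3-p)}2\,\xi_\nu^2+O\big(s^{-1}|\xi_\nu|+s^{-2}\big)\Big].
\end{align*}
As $1<p<3$, Young's inequality yields
\begin{equation}\label{eq:twosided}
\begin{aligned}
-Cs^{-2}&\leq\langle X,\na\log\zeta\rangle\leq C(\rho Q+s^{-2}),\\
C^{-1}\rho Q-Cs^{-2}&\leq\divg X\leq C(\rho Q+s^{-2}).
\end{aligned}
\end{equation}

Fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,+\infty)$, and let $\eta_i=\eta(i+\log\zeta)$ for $i\in\mathbb N$. These functions have compact support in $M^*$ and increase to $1$ on $M^*$. For large $i$ they equal $1$ on $\pa M$, so the Divergence Theorem for $\eta_iX$ gives
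\begin{equation}\label{eq:cutoff}
\int_{\pa M}\langle X,\nu\rangle\,d\sigma=\int_{M^*}\eta_i\divg X+\int_{M^*}\eta'(i+\log\zeta)\,\langle X,\na\log\zeta\rangle .
\end{equation}
Since $s^{-2}$ is integrable, the lower bounds in~\eqref{eq:twosided} show that $\int\eta_i\rho Q$ is bounded in $i$. Thus $\rho Q\in L^1$ by monotone convergence. Now~\eqref{eq:twosided} provides an integrable majorant for both integrands on the right of~\eqref{eq:cutoff}. At each point of $M^*$ the factor $\eta'(i+\log\zeta)$ vanishes for large $i$, and~\eqref{eq:parts} follows.

The inequalities~\eqref{eq:sobolev} hold pointwise on $M^*$. Indeed, $\na\sqrt\rho=\sqrt\rho\,\xi/2$, while~\eqref{eq:hess} and~\eqref{eq:H} give
\[
\na^2f+\rho^2fg=-\rho\sin s\,\Big[\hcirc-\frac{p-1}2\,\xi_\nu\,(g-\nu\otimes\nu)
+\xi^\top\!\otimes\nu+\nu\otimes\xi^\top+\xi_\nu\,\nu\otimes\nu\Big].
\]
In particular, $\na\sqrt\rho$ and $\na^2f$ belong to $L^2(M^*)$. Next, $\rho|\na\eta_i|^2\leq C(\rho Q+s^{-2})$, so $\sqrt\rho\,\na\eta_i\to0$ in $L^2$ by dominated convergence. Since $|\na f|\leq C\sqrt\rho$, the smooth objects $\eta_i\sqrt\rho$ and $\eta_i\na f$ converge in $W^{1,2}(M)$ to $\sqrt\rho$ and $\na f$. The weak derivatives of the limits are the classical ones on $M^*$ and vanish almost everywhere outside it. This proves~\eqref{eq:sobolev}.
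\end{proof}

\section{A Sard-type theorem and a formula for the mass}\label{sec:sard}

\begin{theorem}[Sard property]\label{thm:sard}
Let $u$ be a $p$-harmonic function on a three-dimensional Riemannian manifold without boundary, and suppose that $v=|\na u|^{1/2}$ belongs to $W^{1,2}_{\rm loc}$. Then the set of critical values of $u$ has Lebesgue measure zero.
\end{theorem}

\begin{proof}
It suffices to show that $|u(Z)|=0$ for every compact set $Z$ of critical points. Let $y\in Z$, let $r$ be small, write $B_r=B_r(y)$, and set
\[
N=\Big(\fint_{B_{2r}}v^2\Big)^{1/2}.
\]
The constants below do not depend on $y$ or $r$. We apply the interior estimate~\eqref{eq:C1beta} with $a$ equal to the mean of $u$ on $B_{2r}$. By the $L^1$ Poincar\'e inequality, its right-hand side is at most $C_1N^2$. As $\na u(y)=0$, we obtain
\begin{equation}\label{eq:small}
\sup_{B_{\theta r}}v^2\leq C_1\theta^\beta N^2\qquad\text{for all }0<\theta\leq1 .
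\end{equation}
Fix $\theta$ with $C_1\theta^\beta\leq1/4$. Then the mean $\bar v$ of $v$ on $B_{\theta r}$ is at most $N/2$. The ball $B_{\theta r}$ fills a definite fraction of $B_{2r}$, so the $L^2$ Poincar\'e inequality gives
\[
\frac N2\leq\Big(\fint_{B_{2r}}|v-\bar v|^2\Big)^{1/2}\leq Cr\,\Big(\fint_{B_{2r}}|\na v|^2\Big)^{1/2}.
\]
We combine this with the case $\theta=1$ of~\eqref{eq:small}. Since $|B_{2r}|$ is comparable to $r^3$,
\begin{equation}\label{eq:osc}
\osc_{B_r}u\leq2C_1\,rN^2\leq C\int_{B_{2r}}|\na v|^2 .
\end{equation}

Let $\{y_l\}$ be a maximal $r$-separated subset of $Z$. The balls $B_r(y_l)$ cover $Z$, and the overlap of the balls $B_{2r}(y_l)$ is bounded independently of $r$. Summing~\eqref{eq:osc}, we find
\[
|u(Z)|\leq C\int_{\{\dist(\cdot,Z)<2r\}}|\na v|^2\ \longrightarrow\ C\int_Z|\na v|^2\qquad\text{as }r\to0 .
\]
The last integral vanishes, because the gradient of a Sobolev function is zero almost everywhere on its zero set.
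\end{proof}

\begin{remark}
In open subsets of $\R^3$ and for $1<p<3$, the hypothesis on $v$ is always satisfied, by a theorem of Sarsa~\cite{Sarsa}. We do not use this fact, since Proposition~\ref{pro:parts} provides the hypothesis in our setting.
\end{remark}

\begin{theorem}[Mass formula]\label{thm:identity}
For every pole $x\in M\setminus\pa M$, almost every $\tau\in(0,\pi/2)$ is a regular value of $s$, and
\begin{equation}\label{eq:identity}
8\pi\,\mathfrak m(x)=2\pi\int_0^{\pi/2}\phi(\tau)\,\big(2-\chi(\Sigma_\tau)\big)\,d\tau
+\int_M\phi(s)\,\rho\,\Big(\frac{\RRR-6}2+Q\Big).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:parts}, the function $|\na u|^{1/2}=\sqrt\rho\,(\sin s)^{-(k+1)/2}$ is of class $W^{1,2}_{\rm loc}$ away from $x$. Theorem~\ref{thm:sard}, applied in $M\setminus(\pa M\cup\{x\})$, shows that almost every $\Sigma_\tau$ is a smooth closed surface contained in $M^*$. The function $\rho\,\RRR^\Sigma$ is integrable on $M^*$, by~\eqref{eq:div} and Proposition~\ref{pro:parts}. The Coarea Formula and the Gauss--Bonnet Theorem then give
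\[
\int_{M^*}\phi(s)\,\rho\,\frac{\RRR^\Sigma}2=2\pi\int_0^{\pi/2}\phi(\tau)\,\chi(\Sigma_\tau)\,d\tau .
\]
It remains to substitute~\eqref{eq:parts} and~\eqref{eq:div} into~\eqref{eq:massX}.
\end{proof}

On the unit hemisphere with pole at the north pole, $s$ is the distance from the pole and $Q=0$. Formula~\eqref{eq:identity} thus confirms that the model has zero mass.

\section{Positive Mass Theorems for the Polarized and the Total Mass}\label{sec:PMT}

We now assume that $\RRR\geq6$, that $\pa M$ is connected and that $H_2(M,\pa M;\Z)=\{0\}$. The topological assumptions enter only through the following standard lemma; compare \cite[Lemma 4.2]{HI} and \cite[Section 1.3]{AMMO}.

\begin{lemma}\label{lem:connected}
If $\tau\in(0,\pi/2)$ is a regular value of $s$, then $\Sigma_\tau$ is connected.
\end{lemma}

\begin{proof}
Since $H_2(M,\pa M;\Z)=\{0\}$, the Universal Coefficient Theorem gives
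\[
H_3(M,\pa M;\Z)\otimes\Z_2\cong H_3(M,\pa M;\Z_2)\cong\Z_2 .
\]
Hence $M$ is orientable, and $H^1(M;\Z)=\{0\}$ by Lefschetz duality. By the Maximum Principle, every component of $\{s<\tau\}$ contains $x$, and every component of $\{s>\tau\}$ meets the connected set $\pa M$. So these two sets are connected, as are their closures $\{s\leq\tau\}$ and $\{s\geq\tau\}$. The Mayer--Vietoris sequence of the latter pair embeds the reduced group $\widetilde H^0(\Sigma_\tau;\Z)$ into $H^1(M;\Z)=\{0\}$.
\end{proof}

Consequently, $\chi(\Sigma_\tau)\leq2$ for almost every $\tau$. From~\eqref{eq:identity} and~\eqref{eq:positive} we obtain
\begin{equation}\label{eq:coercive}
0\leq\int_M\rho\,(\RRR-6+Q)\leq C_p\,\mathfrak m(x).
\end{equation}
The constant does not depend on the pole, and this is what allows the pole to vary in the next statement.

\begin{proposition}[Rigidity]\label{pro:rigidity}
Let $x_j\in M\setminus\pa M$ be poles with $\mathfrak m(x_j)\to0$, and let $f_j=\cos s_j$ be the corresponding functions. Then $(M,g)$ is a round hemisphere of radius $1$. Moreover, a subsequence of $f_j$ converges almost everywhere to a positive multiple of the cosine of the distance from the north pole.
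\end{proposition}

\begin{proof}
Taking $G=1$ and $G=\cos$ in~\eqref{eq:flux}, we have
\begin{equation}\label{eq:moments}
\int_M\rho_j^p=\pi^2,\qquad\quad\int_Mf_j\,\rho_j^p=\frac{4\pi}3 .
\end{equation}
In particular, $\sqrt{\rho_j}$ is bounded in $L^2$. By~\eqref{eq:sobolev} and~\eqref{eq:coercive}, its gradient tends to zero in $L^2$. By the Sobolev--Poincar\'e inequality, a subsequence of $\sqrt{\rho_j}$ converges in $L^6$ to a constant, so that
\[
\rho_j\to c\geq0\qquad\text{in }L^3(M).
\]
The functions $f_j$ vanish on $\pa M$ and satisfy $0\leq f_j\leq1$ and $|\na f_j|\leq\rho_j$. Along a further subsequence, they converge to some $f\geq0$ weakly in $W^{1,2}_0(M)$ and almost everywhere. Since $p<3$, we can pass to the limit in~\eqref{eq:moments} and get $c^p\int_Mf=4\pi/3$. Hence $c>0$ and $f\not\equiv0$.

Inequality~\eqref{eq:coercive} now gives $c\int_M(\RRR-6)=0$, that is, $\RRR\equiv6$. Together with~\eqref{eq:sobolev}, it also gives
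\[
\int_M|\na^2f_j+\rho_j^2f_j\,g|\leq C_p\Big(\int_M\rho_j\Big)^{1/2}\Big(\int_M\rho_jQ_j\Big)^{1/2}\longrightarrow0 .
\]
As $\rho_j^2f_j\to c^2f$ in $L^1$, the limit solves Obata's equation
\begin{equation}\label{eq:obata}
\na^2f=-c^2f\,g
\end{equation}
in the sense of distributions. Taking the trace, we see that $f$ is a nonnegative Dirichlet eigenfunction of the Laplacian. It is therefore smooth up to the boundary and positive in the interior.

We conclude as in~\cite{Obata,Reilly}. Let $o$ be a maximum point of $f$. By~\eqref{eq:obata}, we have $f(\gamma(r))=f(o)\cos(cr)$ along every unit speed geodesic $\gamma$ issuing from $o$. Since $\pa M=\{f=0\}$, each of these geodesics first meets $\pa M$ at $r=\pi/(2c)$. The open ball of that radius about $o$ is thus open and closed in $M\setminus\pa M$, and so it fills $M\setminus\pa M$. It follows that $f=f(o)\cos(cr)$ on $M$, where now $r=\dist(o,\cdot)$. Hence $r$ is smooth away from $o$, and geodesic polar coordinates are global. Equation~\eqref{eq:obata} becomes $\na^2r=c\cot(cr)\,(g-dr\otimes dr)$, and integrating it from $o$ gives
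\[
g=dr\otimes dr+\frac{\sin^2(cr)}{c^2}\,g_{\mathbb S^2},\qquad 0<r\leq\frac\pi{2c}.
\]
This is a round hemisphere with north pole $o$ and scalar curvature $6c^2$. As $\RRR\equiv6$, we get $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polarized}]
The inequality is contained in~\eqref{eq:coercive}. If $\mathfrak m(x)=0$, apply Proposition~\ref{pro:rigidity} to the constant sequence $x_j=x$. Then $(M,g)$ is the unit hemisphere, and $\cos s$ attains its maximum at the north pole. The only maximum point of $\cos s$ is $x$, so $x$ is the north pole.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
The inequality follows from~\eqref{eq:coercive} by taking the infimum over $x$. If the infimum is zero, apply Proposition~\ref{pro:rigidity} to a minimizing sequence of poles.
\end{proof}

\appendix

\section{The structural coefficients in terms of the weight}\label{app:ODE}

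Here we verify~\eqref{eq:dictionary}. Let $\Lambda=3$ and
\[
\omega=\frac{dt}{ds}=\frac{p-1}{U(s)\sin^{k+1}s}.
\]
Then $\alpha\omega=\cot s$ and $\omega'/\omega=\omega/(p-1)-(k+1)\cot s$. Given functions $\lambda$ and $\mu$ of $t$, set
\[
\tilde\phi=8\pi\,\omega\,e^\lambda,\qquad\quad\tilde\psi=8\pi\,\omega^2\mu\,e^\lambda .
\]
System~\eqref{eq:structural} is equivalent to
\[
\frac{d}{dt}\,e^\lambda=\Big[(2k+1)\alpha-\frac1{p-1}\Big]e^\lambda-k\mu e^\lambda,\qquad
\frac d{dt}\,(\mu e^\lambda)=(2k+1)\alpha^2e^\lambda-\frac{2\mu e^\lambda}{p-1},
\]
and hence to
\begin{align*}
\tilde\phi'&=\Big[\frac{\omega'}\omega+(2k+1)\cot s-\frac\omega{p-1}\Big]\tilde\phi-k\tilde\psi,\\
\tilde\psi'&=2\Big[\frac{\omega'}\omega-\frac\omega{p-1}\Big]\tilde\psi+(2k+1)\,\tilde\phi\cot^2s .
\end{align*}
By the formula for $\omega'/\omega$, this is exactly~\eqref{eq:system}.

As $s\to0$ we have $s\omega\to3-p$ and $e^{t/(3-p)}=U^{-1/k}\sim k^{1/k}s$. So~\eqref{eq:normalization} says that $\tilde\phi\to1$ and $s\tilde\psi\to1$. The pair $(\phi,\psi)$ has these limits. It is the only solution that does: Wronskians of~\eqref{eq:phi} are multiples of $\sin^{-k-2}s$, so every solution not proportional to $\phi$ is unbounded near $0$. In view of~\eqref{eq:positive}, problem \eqref{eq:structural}--\eqref{eq:normalization} has a unique solution, this solution is defined for all $t\in\R$, and $8\pi e^\lambda dt=\phi\,ds$.

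For the boundary values we use Gauss's summation formula \cite[Section 15.4]{NIST},
\[
{}_2F_1(a,b;c;1)=\frac{\Gamma(c)\,\Gamma(c-a-b)}{\Gamma(c-a)\,\Gamma(c-b)}\qquad\text{for }c>\max\{0,a+b\}.
\]
Since $c_p=a_p+b_p+3/2$, it gives $\phi(\pi/2)=J_p$. Next we differentiate~\eqref{eq:hyper} by means of the identity \cite[Sections 15.5 and 15.8]{NIST}
\[
\frac d{dz}\,{}_2F_1(a,b;c;z)=\frac{ab}c\,(1-z)^{c-a-b-1}\,{}_2F_1(c-a,c-b;c+1;z).
\]
As $(a_p+\frac12)(b_p+\frac12)=-k/4$, the result is
\[
\phi'(s)=-\frac{k\sin s}{2c_p}\;{}_2F_1\big(a_p+1,\,b_p+1;\,c_p+1;\,\sin^2s\big).
\]
A second application of Gauss's formula yields $\psi(\pi/2)=-\phi'(\pi/2)/k=K_p/2$.

\section{Classical properties of \texorpdfstring{$p$}{p}-harmonic functions}\label{app:pharmonic}

A solution to~\eqref{eq:green} is a function that is positive and $p$-harmonic in $M\setminus(\pa M\cup\{x\})$, has zero boundary values, and satisfies $|\na u|^{p-1}\in L^1(M)$ and
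\[
\int_M|\na u|^{p-2}\langle\na u,\na\varphi\rangle=4\pi\varphi(x)
\]
for all $\varphi\in C_c^\infty(M\setminus\pa M)$. By approximation, the same identity holds for Lipschitz functions $\varphi$ vanishing on $\pa M$. Besides the Maximum Principle~\cite{HKM}, we have used the following three facts.

\subsection{Regularity.}
The function $u$ is locally of class $C^{1,\beta}$ in $M\setminus\{x\}$, up to the boundary~\cite{DiB,Tolk84,Lieb}. By Schauder theory, it is smooth wherever $\na u\neq0$. By the Hopf Lemma~\cite{Tolk83}, $\na u\neq0$ on $\pa M$.

\subsection{Interior estimate.}
For every compact subset $Z$ of the interior of a Riemannian manifold, there are $r_0,C>0$ and $\beta\in(0,1)$ with the following property. If $y\in Z$, $r\leq r_0$, $a\in\R$ and $u$ is $p$-harmonic in $B_{2r}=B_{2r}(y)$, then
\begin{equation}\label{eq:C1beta}
\sup_{B_r}|\na u|+r^\beta\,\big[\,|\na u|\,\big]_{C^{0,\beta}(B_r)}\leq\frac Cr\fint_{B_{2r}}|u-a| .
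\end{equation}
This combines the local bound $\sup_{B_{3r/2}}|u-a|\leq C\fint_{B_{2r}}|u-a|$ of \cite[Theorem 3.34]{HKM} with the $C^{1,\beta}$ estimate for bounded solutions~\cite{DiB,Tolk84}. The latter is applied to $(u-a)/\sup_{B_{3r/2}}|u-a|$ and to the metrics $r^{-2}g$, whose coefficients in normal coordinates are uniformly controlled.

\subsection{Growth at the pole.}
By Serrin's theorem on nonremovable isolated singularities of positive solutions~\cite{Serrin64,Serrin65}, one has $C^{-1}d^{-k}\leq u\leq Cd^{-k}$ near $x$, where $d=\dist(x,\cdot)$. Estimate~\eqref{eq:C1beta} with $r=d(y)/4$ and $a=0$ then gives $|\na u|\leq Cd^{-k-1}$ near $x$.

\end{document}
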